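\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\labelitemi}{--}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Dual graded graphs for chains of Dyck shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In his study of stammering tableaux, Josuat-Vergès showed that permutations are in bijection, through their profiles, with saturated chains in a lattice of Dyck paths. He asked for an order dual to this lattice in the sense of Fomin, expected to be a tree, and for a related coproduct on the Brändén--Leander algebra. We construct a coproduct with nonnegative integer coefficients and deduce an explicit dual order. This order is not a tree, and we prove that no dual order is. More precisely, in every graded multigraph satisfying $DU-UD=rI$, the profile of a random permutation of size $n$ is a minimal element with probability $1-O(n^{-1/2})$. The exponent is optimal. We also count stammering tableaux with arbitrary endpoints.
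\end{abstract}

\section{Introduction}

\subsection{Chains of Dyck shapes}

Stammering tableaux are walks in Young's lattice which Josuat-Vergès \cite{josuat} derived from the Matrix Ansatz of the PASEP. He encoded them as \emph{chains of Dyck shapes}. These are saturated chains in a graded lattice $\DD$, whose elements are the Dyck paths of all lengths and whose cover relation is the addition of a ribbon.

His main theorem identifies the chains with permutations, using a notion of Françon and Viennot \cite{francon}. Write $\sigma\in\mathfrak{S}_n$ as a word, bordered by $0$ on the left and $n+1$ on the right. Its \emph{profile} is the Dyck path whose step $2i-1$ goes up when the right neighbour of the letter $i$ exceeds $i$, and whose step $2i$ goes up when the left neighbour does. By \cite[Theorem~5.4]{josuat}, recording the profiles of the restrictions of $\sigma$ to the letters $1,\dots,i$, for $i=1,\dots,n$, is a bijection from $\mathfrak{S}_n$ to the chains ending in rank $n$.

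\subsection{Dual graded graphs}

When a graded poset has $n!$ chains ending in rank $n$, one looks for an explanation in Fomin's theory \cite{fomin,fomin2}. Let $U$ be the up operator of $\DD$. A second graded graph on the same vertices, with down operator $D$, is \emph{dual} to $\DD$ if
\begin{equation}\label{dual}
  DU-UD=I.
\end{equation}
Such a graph gives a Robinson--Schensted correspondence. It sends a permutation to a pair made of a chain of $\DD$ ending at some $x$, and a path from $x$ down to the empty Dyck path $\varnothing$ in the second graph. Suppose that $\varnothing$ is the only minimal element of this graph. Then counting shows that the graph is a tree, and we get a bijection between permutations and chains.

The first open problem in \cite[Section~8]{josuat} is to find an order on Dyck paths satisfying \eqref{dual}, or a variation of it. A companion question is to find a suitable coproduct on the algebra of Dyck paths of Brändén and Leander \cite{brandenleander}.

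\subsection{Results}

We answer both questions.
\begin{itemize}
\item The algebra of Dyck paths is a Hopf algebra, for an explicit coproduct with nonnegative integer coefficients (Theorem~\ref{hopf}).
\item There is an explicit graded order on Dyck paths satisfying \eqref{dual} (Theorem~\ref{order}). It has many minimal elements.
\item This feature cannot be avoided. Let $r\geq1$, and take any graded graph, possibly with multiple edges, such that $DU-UD=rI$. Then at most $C_r\,n!/\sqrt n$ permutations of size $n$ have a profile that is not minimal in this graph, where $C_r$ depends only on $r$ (Theorem~\ref{main}). The exponent is optimal (Proposition~\ref{sharp}).
\item For integers $q\geq0$ and $r\geq1$, the relation $DU-qUD=rI$ has a solution with a single minimal element if and only if $q\geq2$. It never has a solution that is a tree (Theorem~\ref{variations}).
\end{itemize}
In particular, no bijection between permutations and chains of Dyck shapes is the correspondence of a dual graph. Such a correspondence reaches only a proportion $O(n^{-1/2})$ of the chains.

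\subsection{Related work}

Deb \cite{deb} gave further bijections between the objects of \cite{josuat}, increasing binary trees and permutations. We know of no earlier progress on the duality problem. The algebra of Dyck paths is a quotient of the Malvenuto--Reutenauer algebra. Quotients defined by peaks, valleys, double ascents and double descents were studied before \cite{brandenleander} by Vong \cite{vong}, who proved that they are free. A free algebra has many coproducts, so the issue here is positivity in the basis of paths.

The passage from Hopf algebras to dual graded graphs is due to Hivert and Nzeutchap, and independently to Lam and Shimozono, see \cite[Theorem~3.2]{bll}. Our coproduct is modelled on that of noncommutative ribbon functions \cite{gelfand}. The last step in the proof of Theorem~\ref{main} uses the spectral gap bound of Anari, Liu, Oveis Gharan and Vinzant \cite{alov}.

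\subsection{Organization}

Section~\ref{sec:poset} fixes the notation. The coproduct and the dual order are built in Sections~\ref{sec:hopf} and~\ref{sec:order}. Sections~\ref{sec:sinks} to~\ref{sec:random} prove the bound valid for all dual graphs, and can be read independently of the two previous ones. Section~\ref{sec:var} treats optimality and other commutation relations. In Section~\ref{sec:tableaux} we count stammering tableaux with arbitrary endpoints, which was also left open in \cite{josuat}. Some remaining questions are in Section~\ref{sec:open}.

\section{The poset of Dyck paths}\label{sec:poset}

A Dyck path of \emph{rank} $n$ is written as a word of length $2n$, with $1$ for an up step and $0$ for a down step. We also identify it with the set of positions of its $1$'s. The sets obtained are the $\{s_1<\dots<s_n\}$ such that $1\leq s_i\leq 2i-1$ for all $i$. We write $|x|$ for the number of $1$'s in a binary word $x$, and $[n]=\{1,\dots,n\}$. The sets $x\cup\{k\}$ and $x\setminus\{j\}$ are denoted $x+k$ and $x-j$.

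The order of $\DD$ is inclusion \cite[Proposition~4.1]{josuat}, and we denote its cover relation by $\lessdot$. If $|x|=n$, the covers of $x$ are the $n+1$ paths $x+k$, where $k$ belongs to the set
\[
  F(x)=[2n+1]\setminus x
\]
of \emph{free positions}. Thus $Ux$ is the formal sum of these paths in $\mathbb{Z}\DD$. For example, $U(1010)=111000+101100+101010$.

\begin{defi}
A \emph{graded graph} is a linear operator $D$ on $\mathbb{Z}\DD$ of the form
\[
  Dy=\sum_{|t|=|y|-1} m(y,t)\,t,
\]
where the multiplicities $m(y,t)$ are nonnegative integers. If $m(y,t)>0$, we write $y\to t$ and call $t$ a \emph{target} of $y$. The \emph{degree} of $y$ is $d(y)=\sum_t m(y,t)$. A \emph{sink} is a path of degree $0$.
\end{defi}

By convention, $m(y,t)=0$ when one of the sets $y$, $t$ is not a Dyck path. If all multiplicities are $0$ or $1$, the edges are the cover relations of a partial order, and the sinks are its minimal elements. Inequalities between operators, or between linear combinations of paths, are meant coefficient by coefficient.

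\begin{defi}
The \emph{random chain} $(X_n)_{n\geq0}$ starts at $X_0=\varnothing$, and $X_{n+1}$ is a uniformly chosen cover of $X_n$. If $|x|=n$, we write $\PP_x$ for the probability conditioned on $X_n=x$.
\end{defi}

The $n!$ possible values of $(X_1,\dots,X_n)$ are equally likely. So, by \cite[Theorem~5.4]{josuat}, $X_n$ is distributed as the profile of a uniform permutation of size $n$. If $1\leq n=|x|\leq N$ and $k\in F(x)$, then
\begin{equation}\label{survival}
  \PP_x(k\notin X_N)=\prod_{i=n}^{N-1}\frac{i}{i+1}=\frac nN.
\end{equation}

\section{A Hopf algebra of Dyck paths}\label{sec:hopf}

In this section and the next one, binary words of equal length are compared letter by letter.

\begin{defi}[Brändén and Leander \cite{brandenleander}]
The product $x*y$ of two Dyck words is the sum of all concatenations $x'y'$ such that $x'\geq x$, $y'\leq y$ and $|x'|+|y'|=|x|+|y|$.
\end{defi}

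Each term is a path lying weakly above $xy$ and ending at height $0$, hence a Dyck path. The unit is $\varnothing$, and $Ux=x*10$. For example, $10*1100=101100+111000+110100$. (The words in \cite{brandenleander} are obtained from ours by adding an initial up step and deleting the final down step.) We include a direct proof of the following known fact.

\begin{lemm}
The product $*$ is associative.
\end{lemm}

\begin{proof}
Both $(x*y)*z$ and $x*(y*z)$ are sums of words $x'y'z'$ with $x'\geq x$, $z'\leq z$ and $|x'y'z'|=|xyz|$. Fix such a word. Let $a=|x'|-|x|$ and $b=|z|-|z'|$, and let $c_1$ (respectively $c_0$) be the number of positions where $y$ and $y'$ both have a $1$ (respectively a $0$).

The coefficient of $x'y'z'$ in $(x*y)*z$ is the number of terms $x''y''\leq x'y'$ of $x*y$. Such a term is given by the new $1$'s of $x''$ and the $1$'s of $y''$, which form a subset of size $|y|$ among $a+c_1$ positions. So the coefficient is $\binom{a+c_1}{|y|}$. Symmetrically, the coefficient in $x*(y*z)$ is $\binom{b+c_0}{|y|}$. They agree because $c_0-c_1=|y|-|y'|=a-b$.
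\end{proof}

\begin{defi}
Let $w$ be a Dyck word of rank $n$. An index $i\in[n-1]$ is a \emph{joint} of $w$ if the path is at height $1$ both after $2i-1$ steps and after $2i+1$ steps. It has type $\smile$ if $w_{2i}w_{2i+1}=01$, and type $\frown$ if $w_{2i}w_{2i+1}=10$. \emph{Cutting} $w$ at the joint $i$ gives the two Dyck words
\[
  x=w_1\cdots w_{2i-1}0,\qquad y=1w_{2i+2}\cdots w_{2n},
\]
and we write $w=x\smile y$ or $w=x\frown y$ according to the type.
\end{defi}

So $x\smile y$ is the concatenation $xy$, and $x\frown y$ is obtained from it by exchanging the last letter of $x$ with the first letter of $y$. We extend both operations bilinearly. The other joints of $w$ are those of $x$ and the shifted joints of $y$, with the same types.

\begin{lemm}\label{cut}
Let $x$ and $y$ be nonempty, and let $\diamond$ be one of the two types. The sum of the terms of $x*y$ having a joint of type $\diamond$ at $i$ is
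\begin{itemize}
\item $x_1\diamond(x_2*y)$, if $x=x_1\diamond x_2$ with $|x_1|=i$,
\item $x\diamond y$, if $i=|x|$,
\item $(x*y_1)\diamond y_2$, if $y=y_1\diamond y_2$ with $|y_1|=i-|x|$,
\end{itemize}
and it is $0$ in all other cases.
\end{lemm}

\begin{proof}
Let $n=|x|$ and let $x'y'$ be a term. For odd $p<2n$, the height of $x$ after $p$ steps is at least $1$. The height of $x'$ exceeds it by twice the number of letters changed so far. Hence $x'y'$ has height $1$ there if and only if $x$ does and none of the first $p$ letters is changed. This settles the case $i<n$, and the case $i>n$ is symmetric. For $i=n$, the same argument shows that there is a joint exactly when no letter of $xy$ is changed outside the positions $2n$ and $2n+1$. This leaves the two terms $x\smile y$ and $x\frown y$.
\end{proof}

\begin{defi}
A \emph{$k$-colouring} of a Dyck word $w$ of rank $n$ is a map $\chi:[n]\to[k]$ such that:
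\begin{itemize}
\item if $\chi(i)<\chi(i+1)$, then $i$ is a joint of type $\smile$,
\item if $\chi(i)>\chi(i+1)$, then $i$ is a joint of type $\frown$.
\end{itemize}
Cut $w$ wherever the colour changes, so that each piece has one colour. Let $w_{\chi,a}$ be the $*$-product, from left to right, of the pieces of colour $a$ (an empty product is $\varnothing$). We define
\[
  \Delta(w)=\sum_{\chi} w_{\chi,1}\otimes w_{\chi,2},
\]
where the sum is over the $2$-colourings of $w$.
\end{defi}

For example, the $2$-colourings of $w=101100=10\smile10\frown10$ are $111$, $121$, $122$, $221$ and $222$. They give
\[
  \Delta(w)=w\otimes\varnothing+(1010+1100)\otimes10+10\otimes1100+10\otimes1010+\varnothing\otimes w.
\]

\begin{theo}\label{hopf}
$(\mathbb{Z}\DD,*,\Delta)$ is a graded connected Hopf algebra. All its structure constants for $*$ and $\Delta$ in the basis of Dyck paths are nonnegative integers.
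\end{theo}

\begin{proof}
Nonnegativity and the grading follow from the definitions. The coefficient of $\varnothing$ is a counit, since only the constant colourings give a factor $\varnothing$.

We show that $\Delta(x*y)=\Delta(x)*\Delta(y)$ for nonempty $x$ and $y$. Let $n=|x|$. Fix a map $\chi:[n+|y|]\to[2]$, and let $\chi'$ and $\chi''$ be its first $n$ and last $|y|$ values. We select the terms of $x*y$ admitting $\chi$ as a colouring, and cut them, by applying Lemma~\ref{cut} at each change of colour. We treat first the changes $i<n$, then the changes $i>n$, and finally $i=n$ if it is one.

No term survives unless $\chi'$ is a colouring of $x$ and $\chi''$ is a colouring of $y$. In that case, let $x_1,\dots,x_a$ and $y_1,\dots,y_b$ be their pieces. The sequences of pieces of the surviving terms add up to
\begin{align*}
  &x_1\otimes\dots\otimes x_a\otimes y_1\otimes\dots\otimes y_b &&\text{if } \chi(n)\neq\chi(n+1),\\
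  &x_1\otimes\dots\otimes (x_a*y_1)\otimes\dots\otimes y_b &&\text{if } \chi(n)=\chi(n+1).
\end{align*}
In both cases, $\chi$ contributes $(x_{\chi',1}*y_{\chi'',1})\otimes(x_{\chi',2}*y_{\chi'',2})$ to $\Delta(x*y)$. Summing over $\chi$ gives $\Delta(x)*\Delta(y)$.

Since $\Delta$ is multiplicative, $\Delta(w_{\chi,1})$ is computed by choosing a $2$-colouring of each piece of colour $1$. These choices, together with $\chi$, amount to a $3$-colouring $\psi$ of $w$. Hence
\[
  (\Delta\otimes I)\Delta(w)=\sum_\psi w_{\psi,1}\otimes w_{\psi,2}\otimes w_{\psi,3}.
\]
The same holds for $(I\otimes\Delta)\Delta(w)$, so $\Delta$ is coassociative. Finally, a graded connected bialgebra always has an antipode.
\end{proof}

\begin{rema}
A path of rank $n$ reaches height $3$ if and only if some $i\in[n-1]$ is not a joint. By Lemma~\ref{cut} and the definition of $\Delta$, these paths span a Hopf ideal. In the quotient, $x*y=(x\smile y)+(x\frown y)$ and $\Delta((10)^n)=\sum_i(10)^i\otimes(10)^{n-i}$. We recognize noncommutative symmetric functions in the ribbon basis \cite{gelfand}.
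\end{rema}

\section{A dual order}\label{sec:order}

\begin{defi}
For a Dyck word $w$, let
\begin{equation}\label{defD}
  Dw=\sum_{w=u\,10}u\;+\sum_{w=u\,110\,s}u*(1s).
\end{equation}
The sums are over the factorizations of the word $w$ in which $u$ is a Dyck word, possibly empty.
\end{defi}

For example, $D(10110010)=101100+10*1010=101100+101010+110010+111000$. In rank $3$ we have
\begin{gather*}
  D(101010)=1010,\qquad D(110100)=1100,\qquad D(111000)=0,\\
  D(101100)=D(110010)=1010+1100.
\end{gather*}

\begin{theo}\label{order}
The operator \eqref{defD} satisfies $DU-UD=I$, and all its coefficients are $0$ or $1$. It is therefore the down operator of a graded order on Dyck paths which is dual to $\DD$.
\end{theo}

\begin{proof}
Let $n=|w|$. Call $i\in[n]$ \emph{removable} if we get a colouring of $w$ by giving colour $2$ to $i$ and colour $1$ to all other indices. This means that $i-1$ is a joint of type $\smile$ (or $i=1$), and that $i$ is a joint of type $\frown$ (or $i=n$). Removable indices correspond to the factorizations in \eqref{defD}, with $|u|=i-1$. So $Dw\otimes10$ is the part of $\Delta(w)$ whose right factor is $10$. Taking this part in
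\[
  \Delta(w*10)=\Delta(w)*(10\otimes\varnothing+\varnothing\otimes10)
\]
gives $DUw=UDw+w$.

A product of two Dyck words has no repeated term. It remains to show that a word $t$ cannot come from two removable indices $i<i'$. If it does, the definition of $*$ gives $t_p\leq w_{p+2}$ for $p\geq2i$, and $t_p\geq w_p$ for $p\leq2i'-2$. Hence
\[
  w_{2i}\leq w_{2i+2}\leq\dots\leq w_{2i'-2}.
\]
But $w_{2i}=1$ since $i$ has type $\frown$, and $w_{2i'-2}=0$ since $i'-1$ has type $\smile$. This is a contradiction.
\end{proof}

\section{Sinks in a dual graph}\label{sec:sinks}

We now consider arbitrary dual graphs. Only one half of the commutation relation will be used.

\begin{defi}
Let $r\geq1$ be an integer. A graded graph is \emph{$r$-subdual} if $DU\leq UD+rI$. Explicitly, for all Dyck paths $x$ and $t$ of the same rank,
\begin{equation}\label{sub}
  \sum_{y\gtrdot x}m(y,t)\;\leq\;\sum_{z\lessdot t}m(x,z)+r\cdot\mathbf{1}_{t=x}.
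\end{equation}
\end{defi}

This section and the next two are devoted to the following result.

\begin{theo}\label{main}
For each $r\geq1$ there is a constant $C_r$ such that, in every $r$-subdual graph and for every $n\geq1$, at most $C_r\,n!/\sqrt n$ permutations in $\mathfrak{S}_n$ have a profile which is not a sink.
\end{theo}

There are three steps. We show here that the random chain started from a sink of high rank is very likely to be at a sink at any later time. In Section~\ref{sec:exist}, we show that sinks of high rank exist. In Section~\ref{sec:random}, we use the fact that the chain forgets its starting point. Throughout, $D$ is $r$-subdual, and implied constants depend only on $r$.

\begin{lemm}\label{basic}
Let $x$ be a Dyck path.
\begin{itemize}
\item[(a)] We have $\sum_{y\gtrdot x}d(y)\leq|x|\,d(x)+r$.
\item[(b)] If $x\lessdot y$, $y\to t$ and $t\neq x$, then $x\to z$ for some $z\lessdot t$.
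\item[(c)] If $x$ is a sink, then at most $r$ of its covers are not sinks. Each of these has degree at most $r$, and has $x$ as its only target.
\end{itemize}
\end{lemm}

\begin{proof}
Sum \eqref{sub} over $t$ to get (a), noting that each target of $x$ has $|x|$ covers. Part (b) is read directly from \eqref{sub}, and (c) follows from (a) and (b).
\end{proof}

An edge $y\to t$ is \emph{vertical} if $t\subset y$. The next lemma contains the obstruction: a vertical edge cannot be carried along many of the free positions created by later steps.

\begin{lemm}\label{leak}
Let $x_0\lessdot\dots\lessdot x_\ell$ with $|x_0|=n$, and let $j\in x_0$. Let $S$ be a set of free positions $c\geq2n$ of $x_\ell$. Assume that for each $c\in S$:
\begin{itemize}
\item there is an edge $x_\ell+c\to x_\ell+c-j$,
\item for $1\leq i\leq\ell$, any target of $x_{i-1}$ contained in $x_i+c-j$ is equal to $x_{i-1}-j$.
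\end{itemize}
Then $|S|\leq m(x_0,x_0-j)$.
\end{lemm}

\begin{proof}
We may assume that $S$ is nonempty. For $c\in S$, let $i=i(c)$ be the least index such that $x_i+c\to x_i+c-j$. This target is a Dyck path of rank $n+i$ containing $c$, so $2n\leq c\leq2(n+i)-1$. Hence $i\geq1$ and $c\in F(x_{i-1})$, and we have
\[
  x_{i-1}\lessdot x_{i-1}+c\lessdot x_i+c.
\]
These three paths contain $j$ and the target does not. So Lemma~\ref{basic}(b) applies twice, and gives paths $z\lessdot t\lessdot x_i+c-j$ with $x_{i-1}+c\to t$ and $x_{i-1}\to z$. By assumption $z=x_{i-1}-j$, so $t$ is $x_{i-1}+c-j$ or $x_i-j$. The first case is excluded by the minimality of $i$. Therefore
\[
  x_{i-1}+c\to x_i-j .
\]

Now apply \eqref{sub} with $x=x_{i-1}$ and $t=x_i-j$, for any $1\leq i\leq\ell$. Using the second assumption on the right-hand side, we get
\[
  m(x_i,x_i-j)+\#\{c\in S: i(c)=i\}\leq m(x_{i-1},x_{i-1}-j).
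\]
This also holds if $x_i-j$ is not a Dyck path, since the left-hand side is then $0$. Summing over $i$ proves the lemma.
\end{proof}

\begin{prop}\label{stay}
There is a constant $K$, depending only on $r$, such that for every sink $x$ of rank $n\geq1$ and every $N\geq n$,
\[
  \PP_x(X_N\text{ is not a sink})\leq K/\sqrt n.
\]
\end{prop}

\begin{proof}
A path which is not a sink is called \emph{thin} if it covers a sink, and \emph{thick} otherwise. By Lemma~\ref{basic}(c), a thin path $y$ has degree at most $r$ and has a unique target. This target is a sink of the form $y-j(y)$. We need two observations.
\begin{itemize}
\item A thin path $y$ has at most $r+2$ thick covers. Indeed, all but two of the positions $k\in F(y)$ are free in $y-j(y)$. For these, $y+k$ covers $y-j(y)+k$, which is a sink with at most $r$ exceptions.
\item If $y$ and its cover $y+k$ are both thin, then $j(y+k)=j(y)$. Indeed, the target of $y+k$ is a sink, so it differs from $y$. It is contained in $y+k$, and it contains $y-j(y)$ by Lemma~\ref{basic}(b).
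\end{itemize}

Say that an \emph{excursion} starts at time $s>n$ if $X_{s-1}$ is a sink and $X_s$ is thin. This has probability at most $r/s$. Condition on this event, and let $L\geq1$ be the least integer such that $X_{s+L}$ is not thin.

Suppose that $X_s,\dots,X_{s+\ell}$ are all thin. By the second observation, Lemma~\ref{leak} applies to this chain, with $S$ the set of free positions $c\geq2s$ such that $X_{s+\ell}+c$ is thin. So $|S|\leq r$. Moreover, $X_{s+\ell}$ has at most $s-1$ free positions smaller than $2s$, because it contains $X_s$. Thus the next path is thin with probability at most $(s+r-1)/(s+\ell+1)$. When $\ell\geq r+\sqrt s$, this is at most
\[
  \frac{s+r}{s+r+\sqrt s}\leq1-\frac{1}{(r+2)\sqrt s}.
\]
Since $\lceil r+\sqrt s\,\rceil\leq(r+2)\sqrt s$, we obtain for all $\ell\geq0$
\begin{equation}\label{tail}
  \PP(L>\ell)\leq\exp\Big(1-\frac{\ell}{(r+2)\sqrt s}\Big).
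\end{equation}
In particular, the expectation of $L$ is $O(\sqrt s)$.

The first thick path of the chain, if there is one, comes at the end of an excursion. By the first observation, the probability that there is one is at most
\[
  \sum_{s>n}\frac rs\cdot\frac{r+2}{s}\cdot O(\sqrt s)=O(n^{-1/2}).
\]
If there is none and $X_N$ is not a sink, then an excursion starts at some time $s\leq N$ and has $L>N-s$. By \eqref{tail}, this has probability at most
\[
  \sum_{s=1}^{N}\frac rs\exp\Big(1-\frac{N-s}{(r+2)\sqrt N}\Big)=O(N^{-1/2}).
\]
Indeed, the terms with $s>N/2$ are bounded by $2r/N$ times a geometric series of sum $O(\sqrt N)$, and the others are exponentially small in $\sqrt N$.
\end{proof}

\section{Existence of sinks}\label{sec:exist}

Fix an integer $N_0>\max\big(16r^2,(8rK)^2\big)$.

\begin{prop}\label{exist}
Every $r$-subdual graph has a sink of rank at least $N_0$.
\end{prop}

We argue by contradiction, and assume in this section that there is no such sink. Let $\delta\geq1$ be the least degree of a path of rank at least $N_0$. A path is \emph{good} if it has rank at least $N_0$ and degree $\delta$. For a good path $x$, Lemma~\ref{basic}(a) reads
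\[
  \sum_{y\gtrdot x}\big(d(y)-\delta\big)\leq r-\delta.
\]
The terms are nonnegative integers. So $\delta\leq r$, and at most $r$ covers of $x$ fail to be good.

\begin{lemm}\label{novertical}
Some good path has no vertical edge leaving it.
\end{lemm}

\begin{proof}
Let $v(x)=\sum_{j\in x}m(x,x-j)$. A good path is \emph{extremal} if it minimizes $v$ among good paths. A free position $k$ of an extremal path $x$ is \emph{regular} if:
\begin{itemize}
\item[(i)] $x+k$ is good,
\item[(ii)] $m(x+k,x)=0$,
\item[(iii)] no target $z$ of $x$ satisfies $z\setminus x=\{k\}$.
\end{itemize}
Conditions (i) and (iii) each exclude at most $r$ positions. Condition (ii) excludes at most $\delta+r\leq2r$, by \eqref{sub} with $t=x$. So at most $4r$ free positions are not regular.

Let $k$ be regular and $j\in x$. By (iii) and \eqref{sub} with $t=x+k-j$, we have $m(x+k,x+k-j)\leq m(x,x-j)$. Summing over $j$ and using (ii) gives $v(x+k)\leq v(x)$. By (i), the path $x+k$ is then extremal, and all these inequalities are equalities:
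\begin{equation}\label{carry}
  m(x+k,x+k-j)=m(x,x-j)\qquad(j\in x).
\end{equation}

Let $x_0$ be extremal, of rank $n$, and suppose that $x_0\to x_0-j$. Call a path \emph{early} if it is contained in $[2n-1]$. So $x_0$ and its targets are early. We claim that there is a chain $x_0\lessdot\dots\lessdot x_{3r}$, adding a regular position at each step, such that every $x_i$ and all its targets are early.

Suppose that $x_i$ is built, with $i<3r$. Each of $x_i$ and its targets has at most $6r$ covers which are not early. Summing \eqref{sub} over the paths $t$ which are not early, we see that at most $6r\delta\leq6r^2$ covers of $x_i$ have a target which is not early. So at most $4r+6r+6r^2\leq16r^2$ free positions are forbidden for the next step. As $n>16r^2$, the claim follows.

Let $S$ be the set of regular positions $c\geq2n$ of $x_{3r}$. This path is early, so it has $6r+2$ free positions $c\geq2n$, and $|S|\geq2r+2$. We check the assumptions of Lemma~\ref{leak}. The first one follows from \eqref{carry}. For the second, let $z$ be a target of $x_{i-1}$ contained in $x_i+c-j$. It is early, so $c\notin z$. By (iii), it does not contain the position added at step $i$ either. So $z=x_{i-1}-j$. Lemma~\ref{leak} now gives $|S|\leq\delta\leq r$, a contradiction.
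\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Let $x$ be given by Lemma~\ref{novertical}, and let $n=|x|$. Since $n>4r$, we can choose $N>n$ such that $\varepsilon=1-n/N$ lies between $\frac1{4r}$ and $\frac1{2r}$. Let $\JJ$ be the set of Dyck paths containing some target of $x$. We estimate in two ways the expectation, under $\PP_x$, of
\[
  Y=\sum_{t\in\JJ}m(X_N,t).
\]

Let $D'$ be obtained from $D$ by deleting all edges whose target is in $\JJ$. It is $r$-subdual. Indeed, if $t\in\JJ$, the left-hand side of \eqref{sub} becomes $0$. If $t\notin\JJ$, no path covered by $t$ is in $\JJ$, and neither side changes. Now $x$ is a sink of $D'$, so by Proposition~\ref{stay}, $X_N$ is a sink of $D'$ with probability at least $1-K/\sqrt n$. In that event $Y=d(X_N)\geq\delta$. Hence
\begin{equation}\label{lower}
  \EE_xY\geq\delta\big(1-K/\sqrt n\big).
\end{equation}

Put $\ell=N-n$. By induction from $DU\leq UD+rI$, we have
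\[
  DU^\ell x\leq U^\ell Dx+\ell r\,U^{\ell-1}x.
\]
The coefficients of $U^\ell x$ add up to $N!/n!$. Those of $U^\ell Dx$ add up to $\delta\,(N-1)!/(n-1)!$, and those of $U^{\ell-1}x$ to $(N-1)!/n!$. Summing the inequality over $\JJ$ and dividing by $N!/n!$, we get
\[
  \EE_xY\leq(1-\varepsilon)\delta+\varepsilon r\,\PP_x(X_{N-1}\in\JJ).
\]
No edge leaving $x$ is vertical, so each target of $x$ contains a free position of $x$. By \eqref{survival}, this position belongs to $X_{N-1}$ with probability at most $\varepsilon$. There are at most $\delta$ targets, so
\begin{equation}\label{upper}
  \EE_xY\leq\delta(1-\varepsilon+r\varepsilon^2)\leq\delta\Big(1-\frac1{8r}\Big).
\end{equation}
The inequalities \eqref{lower} and \eqref{upper} contradict $n>(8rK)^2$.
\end{proof}

\section{Profiles of random permutations}\label{sec:random}

A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. Let $\pi$ be a probability measure on the $k$-subsets of a finite set. A step of its \emph{down-up walk} removes a uniformly chosen element, and then selects a $k$-set containing what remains, with probability proportional to $\pi$. We use the following result.

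\begin{theo}[Anari, Liu, Oveis Gharan and Vinzant]\label{gap}
If the polynomial $\sum_F\pi(F)\prod_{i\in F}z_i$ is stable, then the second largest eigenvalue of the down-up walk is at most $1-1/k$.
\end{theo}

This is \cite[Theorem~1.1]{alov}, where it is stated for homogeneous strongly log-concave polynomials. That class contains the homogeneous stable polynomials with nonnegative coefficients \cite[Proposition~2.2 and Theorem~2.30]{brandenhuh}.

\begin{lemm}\label{corr}
Let $1\leq n\leq N$. If the event $A$ depends only on $X_n$ and the event $B$ only on $X_N$, then
\[
  \big|\PP(A\cap B)-\PP(A)\PP(B)\big|\leq\sqrt{\tfrac nN\,\PP(A)\PP(B)}.
\]
\end{lemm}

\begin{proof}
The set $F(X_{i+1})$ is obtained from $F(X_i)$ by removing a uniform element and adding $2i+2$ and $2i+3$. So the generating polynomial $G_i$ of the law of $F(X_i)$ satisfies
\[
  G_0=z_1,\qquad G_{i+1}=\frac{z_{2i+2}\,z_{2i+3}}{i+1}\sum_{k}\frac{\partial G_i}{\partial z_k}.
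\]
Applying the Gauss--Lucas theorem to $u\mapsto G_i(z_1+u,z_2+u,\dots)$, we see by induction that $G_i$ is stable. (Up to notation, $G_i$ is a multivariate Eulerian polynomial, whose stability is due to Brändén, see \cite[Section~2]{brandenleander}.)

Let $T_i$ send a function $g(X_{i+1})$ to its conditional expectation given $X_i$, and let $T_i^*$ be its adjoint in $L^2$. Then $T_iT_i^*$ is the transition operator of the down-up walk for the law of the $(i+1)$-set $F(X_i)$. By Theorem~\ref{gap}, the norm of $T_i$ on functions of mean $0$ is at most $\sqrt{i/(i+1)}$. So the norm of $T_n\cdots T_{N-1}$ on these functions is at most $\sqrt{n/N}$. The lemma follows from the Cauchy--Schwarz inequality, applied to the centred indicators of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p_n$ be the probability that $X_n$ is not a sink. We must bound $\sqrt n\,p_n$ in terms of $r$.

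First, there is $N_1$, depending only on $r$, such that every rank $n\geq N_1$ contains a sink. Indeed, Lemma~\ref{basic}(a) bounds $d(y)$ in terms of $r$ and $|y|$. Suppose that for every $N$ some $r$-subdual graph has no sink in the ranks $N_0,\dots,N$. A diagonal argument then gives an $r$-subdual graph contradicting Proposition~\ref{exist}. So there is $N_1$ such that every $r$-subdual graph has a sink of rank between $N_0$ and $N_1$. By Lemma~\ref{basic}(c), a sink of rank at least $r$ is covered by a sink, which proves the assertion.

Let $B$ be the event that $X_N$ is not a sink. Take a sink $x$ of rank $n\geq N_1$, and let $A$ be the event $X_n=x$, so that $\PP(A)\geq1/n!$. Proposition~\ref{stay} and Lemma~\ref{corr} give, for $N\geq n$,
\[
  p_N\leq\frac K{\sqrt n}+\sqrt{\frac{n\cdot n!}{N}}.
\]
Choosing first $n$ and then $N$ large, we find $N_2\geq1$, depending only on $r$, such that $p_N\leq1/4$ for all $N\geq N_2$.

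Now let $N\geq n\geq N_2$, and let $A$ be the event that $X_n$ is not a sink. The same two results give
\[
  p_N\leq\frac K{\sqrt n}+\PP(A\cap B)
  \leq\frac K{\sqrt n}+p_np_N+\sqrt{\frac nN\,p_np_N}
  \leq\frac K{\sqrt n}+\frac{p_N}2+\frac nN\,p_n,
\]
where we used $\sqrt{ab}\leq a/4+b$. For $N\geq16N_2$, take $n=\lfloor N/16\rfloor$, so that $16\leq N/n\leq32$. We obtain
\[
  \sqrt N\,p_N\leq12K+\tfrac12\sqrt n\,p_n.
\]
By induction, $\sqrt N\,p_N\leq\max(24K,4\sqrt{N_2})$ for all $N\geq1$.
\end{proof}

\begin{rema}
Consider any graded bialgebra structure on $(\mathbb{Z}\DD,*)$ whose coproduct has nonnegative coefficients. The first part of the proof of Theorem~\ref{order} turns it into a dual graph. So, whatever the coproduct, its value on the profile of a random permutation has no term $t\otimes10$, with probability $1-O(n^{-1/2})$.
\end{rema}

\section{Variations on the commutation relation}\label{sec:var}

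The examples in this section rely on the fact that an inequality can be turned into an equality by adding edges.

\begin{lemm}\label{complete}
Let $q,r_0,r_1,\dots$ be nonnegative integers. Let $D_0$ be a graded graph such that $D_0Ux\leq qUD_0x+r_{|x|}x$ for all $x$. Then there is a graded graph $D\geq D_0$ such that $DUx=qUDx+r_{|x|}x$ for all $x$.
\end{lemm}

\begin{proof}
Let $\hat x$ be the concatenation of $x$ and $10$. It covers only $x$, since it contains the position $2|x|+1$. Put $Dy=D_0y$ when $y$ is not of the form $\hat x$, and define by induction on the rank
\[
  D\hat x=D_0\hat x+\big(qUDx+r_{|x|}x-D_0Ux\big).
\]
The bracket is nonnegative because $Dx\geq D_0x$, and the required equality holds by construction.
\end{proof}

\begin{prop}\label{sharp}
There are a graded graph with $DU-UD=I$ and a constant $c>0$ such that, for infinitely many $N$, at least $c\,N!/\sqrt N$ permutations in $\mathfrak{S}_N$ have a profile which is not a sink.
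\end{prop}

\begin{proof}
Let $a_n=2\lfloor\sqrt n\rfloor^2+1$. For $y$ of rank $n+1$, put $D_0y=y-a_n$ if $\max y=a_n$, and $D_0y=0$ otherwise.

We check that $D_0$ is $1$-subdual. Let $|x|=n$, and let $x+k$ be a cover with maximum $a_n$. If $k=a_n$, its target is $x$. Otherwise $a_n=\max x\leq2n-1$, so $n$ is not a square and $a_{n-1}=a_n$. Then $D_0x=x-a_n$, and the targets $x+k-a_n$ are distinct covers of this path. So Lemma~\ref{complete} gives a dual graph $D\geq D_0$.

Let $N=(s+1)^2$ with $s\geq5$, and $a=a_{N-1}=2s^2+1$. All elements of $X_{s^2}$ are smaller than $a$. Consider the $2s+1$ steps from $X_{s^2}$ to $X_N$. At each of them, there are between $s^2$ and $N$ free positions, of which at most $4s+1$ are at least $a$. The position $a$ is free until it is chosen. If one step chooses $a$ and all the others choose smaller positions, then $X_N$ is not a sink. This has probability at least
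\[
  \frac{2s+1}{N}\Big(1-\frac{4s+1}{s^2}\Big)^{2s}\sim\frac{2e^{-8}}{\sqrt N}.\qedhere
\]
\end{proof}

A graded graph is \emph{rooted} if $\varnothing$ is its only sink. It is a \emph{tree} if all other paths have degree $1$.

\begin{theo}\label{variations}
\leavevmode
\begin{itemize}
\item[(a)] Let $q\geq0$ and $r\geq1$ be integers. There is a rooted graph with $DU-qUD=rI$ if and only if $q\geq2$.
\item[(b)] There is a rooted graph with $(DU-UD)x=(|x|+1)x$ for all $x$. There is none with $(DU-UD)x=\varphi(x)x$ for a bounded function $\varphi$.
\item[(c)] No tree satisfies $DUx=q_{|x|}UDx+\varphi(x)x$ for all $x$, whatever the real numbers $q_n$ and $\varphi(x)$.
\end{itemize}
\end{theo}

\begin{proof}
The negative statements in (a) and (b) follow from Proposition~\ref{exist}, since such graphs are $r$-subdual for some $r$. For the positive ones, it suffices to give a rooted graph $D_0$ as in Lemma~\ref{complete}.

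For (a), let $D_0$ delete the first factor $10$ of a nonempty Dyck word. Then $D_0U\varnothing=\varnothing$. For nonempty $x$, write the word $x0$ as $1^a01^b0s$. Its $0$'s are the free positions of $x$, and those of $1^{a+b-1}0s$ are the free positions of $D_0x$. Changing any $0$ except the first into a $1$ commutes with $D_0$, and these changes give each cover of $D_0x$ once. Changing the first $0$ gives the same target as changing the second. Hence $D_0Ux\leq2UD_0x$.

For (b), let $D_0y=y-\max y$. Then $D_0(x+k)=x$ if $k$ exceeds all elements of $x$, which happens at most $|x|+1$ times. The other free positions give distinct covers of $D_0x$.

For (c), suppose that there is such a tree, and let $|x|=n\geq4$. The coefficients of $DUx$ add up to $n+1$. Also, $UDx$ is a sum of $n$ distinct paths, at least $n-1$ of which differ from $x$. So $q_n$ is a nonnegative integer with $q_n(n-1)\leq n+1$, that is, $q_n\in\{0,1\}$. If $q_n=0$, the target of a path of rank $n+1$ is equal to every path that it covers. This is impossible, as $[n+1]$ covers both $[n]$ and $[n+1]-n$. So $q_n=1$, and then $\varphi(x)=1$.

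Now modify the graph in low ranks, by setting $m(y,t)=120/|y|!$ whenever $1\leq|y|\leq4$ and $|t|=|y|-1$. For $|x|\leq4$, the left-hand side of \eqref{sub} is at most $120/|x|!$. With $r=120$, the right-hand side is at least this number. The new graph is thus rooted and $120$-subdual, which contradicts Proposition~\ref{exist}.
\end{proof}

\section{Stammering tableaux with arbitrary endpoints}\label{sec:tableaux}

A stammering tableau of size $n$ from $\mu$ to $\nu$ is a walk in Young's lattice made of $n$ blocks of three steps. In each block, the first two steps add a cell or do nothing, and the third removes a cell. Let $T^{(n)}_{\mu,\nu}$ be their number. It is computed in \cite[Proposition~7.2]{josuat} when $\mu$ or $\nu$ is empty. The general case follows from the standard method of normal ordering \cite{stanley,varvak}. We denote by $f_{\mu/\kappa}$ the number of standard tableaux of skew shape $\mu/\kappa$.

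\begin{prop}
For all partitions $\mu$ and $\nu$, we have
\[
  T^{(n)}_{\mu,\nu}=\sum_{\kappa\subseteq\mu\cap\nu}\frac{(n+1)!}{(j+1)!}\binom nj\binom{n+j}{i}f_{\mu/\kappa}\,f_{\nu/\kappa},
\]
where $j=|\mu/\kappa|$ and $i=|\nu/\kappa|$.
\end{prop}

\begin{proof}
Let $\mathsf U$ and $\mathsf D$ be the up and down operators of Young's lattice, and let $\mathsf V=\mathsf U+I$. Then $T^{(n)}_{\mu,\nu}$ is the coefficient of $\nu$ in $(\mathsf D\mathsf V^2)^n\mu$. From $\mathsf{DU}-\mathsf{UD}=I$ we get $\mathsf D\mathsf V^k=\mathsf V^k\mathsf D+k\mathsf V^{k-1}$. By induction,
\[
  (\mathsf D\mathsf V^2)^n=\sum_{j=0}^n c_{n,j}\,\mathsf V^{n+j}\mathsf D^j,
\]
where $c_{0,0}=1$ and $c_{n+1,j}=c_{n,j-1}+(n+j+2)\,c_{n,j}$. This is the recurrence of the Lah numbers $c_{n,j}=\frac{(n+1)!}{(j+1)!}\binom nj$. Now expand $\mathsf V^{n+j}$ by the binomial theorem. The coefficient of $\nu$ in $\mathsf U^i\mathsf D^j\mu$ is the sum of $f_{\mu/\kappa}f_{\nu/\kappa}$ over the $\kappa$ with $|\mu/\kappa|=j$ and $|\nu/\kappa|=i$, and the formula follows.
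\end{proof}

\section{Open problems}\label{sec:open}

The constant $C_r$ in Theorem~\ref{main} comes from a compactness argument, and we do not know how it grows with $r$. This matters for Fomin's relation $(DU-UD)x=r_{|x|}x$. By Theorem~\ref{variations}, it has a rooted solution for $r_n=n+1$ and none for bounded $r_n$. The slowest possible growth of $r_n$ remains to be found.

Our proofs use that multiplicities are integers. They do not decide whether \eqref{dual} has a solution with nonnegative real weights in which every nonempty path has degree $1$. Finally, the question in \cite{josuat} of a representation-theoretic meaning for stammering tableaux themselves is not addressed here.

\begin{thebibliography}{99}

\bibitem{alov}
\textsc{N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant}:
\emph{Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid.}
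Ann. of Math. 199 (2024), 259--299. arXiv:1811.01816.

\bibitem{bll}
\textsc{N. Bergeron, T. Lam and H. Li}:
\emph{Combinatorial Hopf algebras and towers of algebras -- dimension, quantization and functoriality.}
arXiv:0903.1381.

\bibitem{brandenhuh}
\textsc{P. Brändén and J. Huh}:
\emph{Lorentzian polynomials.}
Ann. of Math. 192 (2020), 821--891.

\bibitem{brandenleander}
\textsc{P. Brändén and M. Leander}:
\emph{Multivariate $P$-Eulerian polynomials.}
arXiv:1604.04140.

\bibitem{deb}
\textsc{B. Deb}:
\emph{Bijection between increasing binary trees and rook placements on double staircases.}
arXiv:2112.04872.

\bibitem{fomin}
\textsc{S. Fomin}:
\emph{Duality of graded graphs.}
J. Algebraic Combin. 3 (1994), 357--404.

\bibitem{fomin2}
\textsc{S. Fomin}:
\emph{Schensted algorithms for dual graded graphs.}
J. Algebraic Combin. 4 (1995), 5--45.

\bibitem{francon}
\textsc{J. Françon and G. Viennot}:
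\emph{Permutations selon leurs pics, creux, doubles montées et double descentes, nombres d'Euler et nombres de Genocchi.}
Discrete Math. 28 (1979), 21--35.

\bibitem{gelfand}
\textsc{I.M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V.S. Retakh and J.-Y. Thibon}:
\emph{Noncommutative symmetric functions.}
Adv. Math. 112 (1995), 218--348.

\bibitem{josuat}
\textsc{M. Josuat-Vergès}:
\emph{Stammering tableaux.}
Discrete Math. Theor. Comput. Sci. 19(3) (2017), \#3. arXiv:1601.02212.

\bibitem{stanley}
\textsc{R.P. Stanley}:
\emph{Differential posets.}
J. Amer. Math. Soc. 1 (1988), 919--961.

\bibitem{varvak}
\textsc{A. Varvak}:
\emph{Rook numbers and the normal ordering problem.}
J. Combin. Theory Ser. A 112 (2005), 292--307.

\bibitem{vong}
\textsc{V. Vong}:
\emph{Algebraic properties for some permutation statistics.}
FPSAC 2013, DMTCS Proceedings vol. AS (2013).

\end{thebibliography}
\end{document}
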